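\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{open}[theorem]{Open Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Baire}{\mathbb{N}^{\mathbb{N}}}
\newcommand{\Sier}{\mathbb{S}}
\newcommand{\fo}{{}^{1}}
\newcommand{\pa}[1]{\widehat{#1}}
\newcommand{\Sa}{\mathsf{S}}
\newcommand{\leW}{\le_{\mathrm{W}}}
\newcommand{\ltW}{<_{\mathrm{W}}}
\newcommand{\eqW}{\equiv_{\mathrm{W}}}
\newcommand{\leC}{\le_{\mathrm{W}}^{\mathrm{c}}}
\newcommand{\mto}{\rightrightarrows}
\newcommand{\Lim}{\mathsf{lim}}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\LPO}{\mathsf{LPO}}
\newcommand{\Ch}{\mathsf{C}}
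\newcommand{\id}{\mathsf{id}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Ext}{Ext}

\title{Samples and the first-order part of a parallelization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sold\`a and Valenti proved that the first-order part and the unbounded finite parallelization commute on problems with codomain $\N$, and asked how far this identity extends. We introduce a \emph{sample operator}, which commutes with parallelization on all problems. With it we determine the largest class of problems that contains the first-order ones, is closed under joins, and satisfies the identity. For problems whose first-order part parallelizes to some $\Lim^{(n)}$ or $\WKL^{(n)}$, membership in this class is equivalent to the identity itself. We also characterize the hypotheses on solution sets that guarantee the identity in the continuous degrees, and show that in general it fails by an arbitrary amount. An analogous theorem for the diamond operator answers a question of Pauly.
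\end{abstract}

\tableofcontents

\section{Introduction}

Many separations in the Weihrauch lattice are proved by comparing what two problems can contribute to the computation of a single natural number. This contribution is measured by the \emph{first-order part} $\fo f$ of Dzhafarov, Solomon, and Yokoyama \cite{DSY}. To apply it, one needs rules that describe the first-order part of a compound problem. For parallelization, the rule is the main theorem of Sold\`a and Valenti \cite{SV}: if $f$ has codomain $\N$, then
\begin{equation}\label{eq:main}
 \fo(\pa f)\eqW(\fo f)^{u*},
\end{equation}
where $(\cdot)^{u*}$ is their unbounded finite parallelization. They observed that \eqref{eq:main} also holds for finitely valued problems on the Baire space, constructed a problem for which it fails, and asked for which problems, and under which hypotheses, it holds. We know of no later extension of their theorem.

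In this paper we find the optimal extension. After the background (Section~\ref{sec:background}), we define the problem $\Sa f$ of enumerating prefixes of $f$-solutions, among which are all the prefixes of at least one solution (Section~\ref{sec:samples}). The operator $\Sa$ commutes with parallelization without any hypothesis. We call $f$ \emph{developable} if $\Sa f\leW\pa{\fo f}$.

Section~\ref{sec:main} contains the main results. A problem $f$ is developable if and only if $f\sqcup g$ satisfies \eqref{eq:main} for every first-order $g$ (Theorem~\ref{thm:main}). Hence the developable problems form the largest join-closed class to which the theorem of Sold\`a and Valenti extends. If $\pa{\fo f}$ is one of the standard arithmetical degrees $\Lim^{(n)}$ or $\WKL^{(n)}$, then the auxiliary $g$ can be dropped: $f$ itself satisfies \eqref{eq:main} if and only if it is developable (Theorem~\ref{thm:levels}). This last equivalence is false for arbitrary $f$ (Proposition~\ref{prop:wf}).

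In Section~\ref{sec:failure} we show that the problems with $\fo f\leW g$ admit a common upper bound for $\fo(\pa f)$ exactly when $\LPO$ is not continuously reducible to $g$. In Section~\ref{sec:values} we determine the families of solution sets that guarantee \eqref{eq:main} in the continuous degrees. For instance, compactness is the exact condition on the homeomorphism type of the solution sets.

Finally, Section~\ref{sec:diamond} treats the identity $f^{u*}\eqW f^\diamond$ in the same way. As a consequence we obtain a first-order problem with $f\ltW f^*\ltW f^{u*}\ltW f^\diamond$, whose existence was asked by Pauly \cite[Sec.~8]{SV}.

\section{Background}\label{sec:background}

We mostly use the notation of \cite{SV}, and refer to \cite{BGP} for the general theory. Finite strings are identified with their numerical codes. We write $\sqsubseteq$ for the prefix relation and $y[n]$ for the prefix of $y$ of length $n$.

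By passing to names, we regard every problem as a map $f\colon\subseteq\Baire\mto\Baire$, so that $f(x)$ is the non-empty set of all names of solutions. The solutions of a \emph{first-order} problem, i.e.\ one with codomain $\N$ up to coding, are treated as numbers. We write $f\leW g$ if there are computable $\Phi,\Psi$ such that $\Phi(x)\in\dom(g)$ and $\Psi(x,w)\in f(x)$ for all $x\in\dom(f)$ and $w\in g(\Phi(x))$. We write $f\leC g$, and speak of a \emph{continuous} reduction, if this holds relative to some oracle. A problem is \emph{pointed} if it has a computable instance.

We use the join $f\sqcup g$, the product $f\times g$, the finite parallelization $f^*$, the parallelization $\pa f$, and the compositional product $f*g$, which calls $g$ and then $f$ and returns both solutions. Parallelization is a closure operator. The problem $\Lim\eqW\pa{\LPO}$ is equivalent to the Turing jump $x\mapsto x'$. We have $\Lim^{(n)}\eqW\pa{\Ch_\N^{(n)}}$ and $\WKL^{(n)}\eqW\pa{\Ch_2^{(n)}}$, and if $k$ is one of these problems then its jump is equivalent to $k*\Lim$.

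For non-empty $A\subseteq\Baire$, let $\Ext(A)$ be the set of finite prefixes of elements of $A$. A set $U$ of strings is a \emph{cover} of $A$ if each element of $A$ has a prefix in $U$. The first-order part $\fo f$ is the strongest first-order problem reducible to $f$ \cite{DSY}. We use the following representative (cf.\ \cite[Sec.~3]{SV}):
\begin{quote}
given $x\in\dom(f)$ and an enumeration $u$ of a cover of $f(x)$, output an element of $\ran(u)\cap\Ext(f(x))$.
\end{quote}
This problem is first-order and reducible to $f$. Any reduction of a first-order problem to $f$ factors through it, because the strings on which the backward functional halts form a cover. If $s$ is a finite sequence of strings, $s^+$ denotes $s$ followed by infinitely many copies of the empty string. Thus $s^+$ enumerates a cover of every set.

The problem $f^{u*}$ solves an initial segment of a sequence of $f$-instances, long enough to meet a given c.e.\ stopping condition. The problem $f^\diamond$ executes a computation that makes finitely many adaptive calls to $f$. We need the following facts, all of which relativize.

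\begin{theorem}[{\cite[Secs.~5 and 6]{SV}}]\label{thm:SV}
For every $f$ we have $\fo(f^{u*})\eqW\fo(\pa f)$ and $f^{u*}\leW f^\diamond$. If $f$ is first-order, then $\fo(\pa f)\eqW f^{u*}$, and $f^\diamond$ is equivalent to a first-order problem.
\end{theorem}

We say that $f$ \emph{commutes} if $\fo(f^{u*})\eqW(\fo f)^{u*}$, which is the same as \eqref{eq:main}. Since $(\fo f)^{u*}\eqW\fo(\pa{\fo f})\leW\fo(\pa f)$ always holds,
\[
 f\text{ commutes}\iff \fo(\pa f)\leW\pa{\fo f}.
\]
If the reduction on the right holds with $\leC$, we say that $f$ \emph{commutes continuously}.

We will use Kreisel's selection theorem: a $\Pi^1_1$ subset of $\N^2$ with non-empty sections has a hyperarithmetic selector \cite[Ch.~II]{Sacks}. We also need a uniform version of Friedberg's jump inversion \cite{Friedberg}, which is a relativized form of Brattka's limit inversion theorem \cite{Brattka}.

\begin{lemma}\label{lem:inversion}
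From $x'$ and $u\in\Baire$ one can uniformly compute a sequence $v$ converging to $u$, together with $\langle x,v\rangle'$.
\end{lemma}
\begin{proof}
We build $v$, viewed as a function of pairs $\langle j,s\rangle$, as a union of strings $\tau_0\sqsubset\tau_1\sqsubset\cdots$. Call an extension of $\tau_e$ \emph{$e$-correct} if it has value $u(j)$ at every new position $\langle j,s\rangle$ with $j<e$. Using $x'$ and $u[e]$, decide whether some $e$-correct extension makes the $e$-th machine halt on $e$ with oracle $\langle x,v\rangle$. Let $\tau_{e+1}$ be a proper $e$-correct extension, with this property if possible. All later strings are $e$-correct extensions of $\tau_e$, so we have decided the $e$-th bit of $\langle x,v\rangle'$. Moreover, for each $j$ we have $v(\langle j,s\rangle)=u(j)$ for almost all $s$.
\end{proof}

\section{The sample operator}\label{sec:samples}

To compute $\fo f$ one has to meet one given cover. We now ask to meet all covers at once.

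\begin{definition}
A \emph{sample} of a non-empty set $A\subseteq\Baire$ is a set $W\subseteq\Ext(A)$ that meets every cover of $A$. The problem $\Sa f$ takes $x\in\dom(f)$ and outputs an enumeration of a sample of $f(x)$.
\end{definition}

A set $W$ meets every cover exactly when its complement is not a cover. So $W\subseteq\Ext(A)$ is a sample if and only if it contains all the prefixes of some $y\in A$. It need not be possible to compute such a $y$ from $W$.

\begin{proposition}\label{prop:rules}
For all problems $f$ and $g$,
\begin{enumerate}
\item $\fo f\leW\Sa f\leW f$;
\item if $f\leW g$ then $\Sa f\leW\Sa g$;
\item $\Sa(\pa f)\eqW\pa{\Sa f}$, $\;\Sa(f\times g)\eqW\Sa f\times\Sa g$, and $\Sa(f\sqcup g)\eqW\Sa f\sqcup\Sa g$.
\end{enumerate}
In particular, $\fo(\pa f)\eqW\fo(\pa{\Sa f})$ for every $f$.
\end{proposition}
\begin{proof}
(1) Given a sample and a cover, search for a common element. Given a solution, list its prefixes.

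(2) Let $\Phi,\Psi$ witness the reduction and let $W$ be a sample of $g(\Phi(x))$. List the prefixes of the finite outputs $\Psi(x,\sigma)$ for $\sigma\in W$. They all lie in $\Ext(f(x))$. If $W$ contains all prefixes of $y\in g(\Phi(x))$, then we list all prefixes of $\Psi(x,y)$.

(3) A finite prefix $\rho$ of a join determines a prefix $\rho_i$ of the $i$-th column, and almost all $\rho_i$ are empty. If each $W_i$ is a sample of $A_i$, then $\{\rho:(\forall i)(\rho_i\in W_i)\}$ is a sample of $\prod_iA_i$. If $W$ is a sample of $\prod_iA_i$, then $\{\rho_i:\rho\in W\}$ is a sample of $A_i$. Both operations are effective on enumerations. This proves the first two equivalences, and the third is immediate.
\end{proof}

\subsection{Related notions in the literature}

Dzhafarov, Solomon, and Yokoyama \cite[Sec.~3]{DSY} study problems for which the whole set $\Ext(f(x))$ is uniformly decidable or c.e.\ in $x$. The decidable case is the undiagonalizability of Hirschfeldt and Jockusch. They show that these problems have a computable first-order part, and that multiplying by an undiagonalizable problem does not increase first-order parts. For all such problems $\Sa f$ is computable, and Theorem~\ref{thm:duality} below is a general form of the second result, with a converse.

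The idea of asking $\fo f$ for longer and longer prefixes, used in Proposition~\ref{prop:dev}(3), comes from the discussion of finitely valued problems in \cite[Sec.~5]{SV}. In the counterexample given there, one factor determines how much of the other has to be read. This is also the mechanism behind Theorem~\ref{thm:duality}. Sierpi\'nski-valued problems, which give our counterexamples, appear in \cite{NP,CMV}. The word ``developable'' is borrowed from general topology: Section~\ref{sec:values} recovers the weak developments of Alleche, Arhangel'skii, and Calbrix \cite{AAC}.

\section{First-order part and parallelization}\label{sec:main}

\begin{definition}
A problem $f$ is \emph{developable} if $\Sa f\leW\pa{\fo f}$.
\end{definition}

By Proposition~\ref{prop:rules}(2), this depends only on the degree of $f$.

\begin{proposition}\label{prop:dev}
\leavevmode
\begin{enumerate}
\item Every developable problem commutes.
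\item The developable problems include the first-order ones, and are closed under $\sqcup$, $\times$, and parallelization.
\item A problem whose solution sets are compact subsets of a computable metric space is developable.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) We have $\fo(\pa f)\leW\Sa(\pa f)\eqW\pa{\Sa f}\leW\pa{\fo f}$.

(2) If $f$ is first-order, then $\Sa f\leW f\eqW\fo f$. The closure properties follow from Proposition~\ref{prop:rules}(3) and the monotonicity of $f\mapsto\pa{\fo f}$. For $f\times g$, a query about one factor is padded with the given instance of the other.

(3) Let $(a_i)_i$ be the dense sequence of the space. Up to equivalence of representations, $q$ names $y$ if $d(a_{q(i)},y)<2^{-i}$ for all $i$. Querying $\fo f$ with the cover $\N^{n+1}$, we obtain a point $c_n$ of the dense sequence with $d(c_n,y_n)<2^{-n}$ for some solution $y_n$. Enumerate $\sigma$ when, for some $n$,
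\[
 d(a_{\sigma(i)},c_n)+2^{-n}<2^{-i}\quad\text{for all }i<|\sigma|.
\]
Such a $\sigma$ extends to a name of $y_n$. By compactness, a subsequence of $(y_n)_n$, and hence of $(c_n)_n$, converges to a solution $y$. Every prefix of a name of $y$ is then enumerated.
\end{proof}

The key to the converse is that $\Sa f$ is the weakest problem that can replace $f$ in every first-order computation with a parallel oracle.

\begin{theorem}\label{thm:duality}
For all problems $f$ and $h$, the following are equivalent:
\begin{enumerate}
\item $\Sa f\leW h$;
\item $\fo(f\times g)\leW h\times g$ for every problem $g$;
\item $\fo(f\times\pa g)\leW h\times\pa g$ for every total $g\colon\N^2\mto\N$ whose solution sets have at most two elements.
\end{enumerate}
\end{theorem}

We first describe the idea for $(3)\Rightarrow(1)$. We hide a cover in a column of $g$, where a forward functional cannot see it. A reduction that copes with every hidden cover yields a sample. The difficulty is that a cover hidden to defeat one reduction might help the later ones. We prevent this by giving each column a second, constant solution that carries no information.

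\begin{proof}
If (1) holds, then $\fo(f\times g)\leW\Sa f\times\Sa g\leW h\times g$. The implication $(2)\Rightarrow(3)$ is trivial. Assume that $\Sa f\not\leW h$. We construct a counterexample to (3) of the form
\[
 g(c,j)=\{a(c,j),k_c\},\qquad k_c\text{ odd}.
\]

Consider the following first-order problem $t$. An instance is a pair $(x,c)$, with $x\in\dom(f)$, such that for every $v\in\prod_jg(c,j)$ either $v$ has an odd value or $\{\sigma:2\sigma\in\ran(v)\}$ covers $f(x)$. A solution is any $m\in\bigcup_jg(c,j)$ that is odd or equals $2\sigma$ for some $\sigma\in\Ext(f(x))$. Given $y\in f(x)$ and $v$ as above, we find a solution by searching for a value of $v$ that is odd or equals $2\sigma$ with $\sigma\sqsubset y$. Hence $t\leW\fo(f\times\pa g)$.

Call $b\colon\N^2\to\N$ a \emph{selector} if $b(d,j)\in g(d,j)$ for all $d,j$. A selector answers every query to $\pa g$. So if $t\leW h\times\pa g$, there are computable $\Phi,\Psi$ such that, for every instance $(x,c)$ of $t$,
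\begin{equation}\label{eq:req}
\begin{gathered}
 \Phi(x,c)\in\dom(h),\quad\text{and}\\
 \Psi(x,c,w,b)\in t(x,c)\ \text{ for all }w\in h(\Phi(x,c))\text{ and all selectors }b.
\end{gathered}
\end{equation}
We defeat the $e$-th pair $(\Phi,\Psi)$ at stage $e$. At the start of the stage, finitely many columns $d$ are \emph{settled}, meaning that $k_d$ and all $a(d,j)$ have been defined. Let $c$ be the least unsettled column. A finite partial function $\beta\colon\subseteq\N^2\to\N$ is \emph{admissible} if, wherever it is defined, $\beta(d,j)=k_d$ for settled $d$ and $\beta(c,j)$ is even.

\emph{Case 1: $\Phi(x,c)\notin\dom(h)$ for some $x\in\dom(f)$.} Put $g(c,j)=\{1\}$ for all $j$. Then $(x,c)$ is an instance of $t$ violating \eqref{eq:req}.

\emph{Case 2: Case 1 fails, and for some $x\in\dom(f)$, $w\in h(\Phi(x,c))$, and admissible $\beta$, the computation $\Psi(x,c,w,\beta)$ halts with a value $m$ that is not of the form $\beta(c,j)=2\sigma$ with $\sigma\in\Ext(f(x))$.} Choose an odd $k\ne m$. Settle $c$ and every unsettled column $d$ that occurs in $\dom(\beta)$, as follows: put $k_d=k$, put $a(d,j)=\beta(d,j)$ where this is defined, and put $a(d,j)=k$ elsewhere. Since $g(c,j)=\{k\}$ for almost all $j$, the pair $(x,c)$ is an instance of $t$. The function $\beta$ extends to a selector of the final $g$, and $m\notin t(x,c)$. So \eqref{eq:req} fails.

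\emph{Case 3: otherwise.} For $x\in\dom(f)$ and $w\in h(\Phi(x,c))$, let
\[
 W(x,w)=\{\sigma:\Psi(x,c,w,\beta)\text{ halts with value }2\sigma\text{ for some admissible }\beta\}.
\]
Admissibility depends only on finitely many numbers, so $W(x,w)$ is uniformly c.e.\ in $x$ and $w$. As Case 2 fails, it is contained in $\Ext(f(x))$. Since $\Sa f\not\leW h$, there are $x,w$ for which it is not a sample. Fix a cover $U$ of $f(x)$ disjoint from $W(x,w)$. Let $a(c,\cdot)$ enumerate $\{2\sigma:\sigma\in U\}$, and put $k_c=1$. Then $(x,c)$ is an instance of $t$.

Let $b$ be a selector of the final $g$ with $b(c,j)=a(c,j)$, and with $b(d,j)=k_d$ for the columns $d$ settled before this stage. Every finite part of $b$ is admissible. If $\Psi(x,c,w,b)$ halted then, as Case 2 fails, its value would be some $b(c,j)=2\sigma$, and we would have $\sigma\in U\cap W(x,w)$. So it diverges, and \eqref{eq:req} fails.

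Each stage settles finitely many columns, including the least unsettled one. Hence $g$ is total, and $t\not\leW h\times\pa g$.
\end{proof}

\begin{theorem}\label{thm:main}
For every problem $f$, the following are equivalent:
\begin{enumerate}
\item $f$ is developable;
\item $f\sqcup g$ commutes for every first-order $g$;
\item $\fo(\pa f\times g)\eqW\fo(\pa{\fo f}\times g)$ for every problem $g$.
\end{enumerate}
Consequently, among the classes of commuting problems that contain the first-order problems and are closed under $\sqcup$, the class of developable problems is the largest.
\end{theorem}
\begin{proof}
Proposition~\ref{prop:dev} gives $(1)\Rightarrow(2)$. Assume (2) and let $g\colon\N^2\mto\N$ be total. Then
\[
 \fo(f\times\pa g)\leW\fo\bigl(\pa{f\sqcup g}\bigr)\leW\pa{\fo(f\sqcup g)}\leW\pa{\fo f\sqcup g}.
\]
An instance of the leftmost problem provides an instance of $f$, and hence of $\fo f$. So we can split the final queries into two sequences, padded with dummy queries, and obtain $\fo(f\times\pa g)\leW\pa{\fo f}\times\pa g$. Theorem~\ref{thm:duality} now gives (1).

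Condition (1) is equivalent to $\Sa(\pa f)\leW\pa{\fo f}$. By Theorem~\ref{thm:duality}, this is equivalent to $\fo(\pa f\times g)\leW\pa{\fo f}\times g$ for all $g$, which is the non-trivial half of (3). The last assertion follows from $(2)\Rightarrow(1)$ and Proposition~\ref{prop:dev}.
\end{proof}

\subsection{The arithmetical levels}

At the arithmetical levels a problem can hide covers from itself, by presenting them as limits. No auxiliary problem is then needed.

\begin{theorem}\label{thm:levels}
Let $k$ be one of $\id$, $\Lim^{(n)}$, $\WKL^{(n)}$, where $n\ge0$. For every problem $f$,
\begin{equation}\label{eq:hide}
 \fo(f\times k)\leW k\ \Longrightarrow\ \Sa f\leW k.
\end{equation}
If $\pa{\fo f}\eqW k$, then the following are equivalent: $f$ commutes; $\fo(f\times k)\leW k$; $f$ is developable.
\end{theorem}
\begin{proof}
For $k=\id$ and $k=\WKL$, we show that $\fo f\leW k$ already implies $\Sa f\leW k$. If $\Psi$ computes $\fo f$, let $W$ consist of the strings $\Psi(x,s^+)$, for all finite sequences $s$ of strings. Then $W\subseteq\Ext(f(x))$. If $u$ enumerates a cover of $f(x)$, then $\Psi(x,u)=\Psi(x,s^+)$ for a long enough $s\sqsubset u$. So $W$ is a sample.

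Suppose that $\Phi,\Psi$ witness $\fo f\leW\WKL$. As $\WKL$ is parallelizable, one call gives a path $w_s$ through the tree $\Phi(x,s^+)$ for every $s$. Let $W$ consist of the strings $\Psi(x,s^+,w_s)$, so that $W\subseteq\Ext(f(x))$. Let $u$ enumerate a cover $U$ of $f(x)$. By K\"onig's lemma, there is $N$ such that $\Psi(x,u,\tau)$ halts with a value in $U$ for every node $\tau$ of length $N$ in $\Phi(x,u)$. That level of the tree and those finitely many computations depend only on a finite $s\sqsubset u$. Hence $\Psi(x,s^+,w_s)\in U$, and $W$ is a sample.

To finish the proof of \eqref{eq:hide}, we show that if it holds for $k$ and all $f$, then it holds for $k*\Lim$. Assume that $\fo(f\times(k*\Lim))\leW k*\Lim$. Define $f_1$ on $\{x':x\in\dom(f)\}$ by $f_1(x')=f(x)$.

Let $t$ be the following first-order problem. Given $x$ and a sequence $v$ converging to $\langle z,u\rangle$, where $((x,z),u)$ is an instance of $\fo(f\times k)$, solve this instance. One call to $k*\Lim$ yields $u$ and an element of $k(z)$. Thus $t\leW f\times(k*\Lim)$, and our assumption gives $t\leW k*\Lim$. In this reduction, the answer of $\Lim$ is uniformly computable from $\langle x,v\rangle'$. So, given $\langle x,v\rangle'$, one call to $k$ solves $t(x,v)$.

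By Lemma~\ref{lem:inversion}, from $x'$ and $\langle z,u\rangle$ we can compute a suitable $v$ together with $\langle x,v\rangle'$. This proves $\fo(f_1\times k)\leW k$. Therefore $\Sa f_1\leW k$, and $\Sa f\leW\Sa f_1*\Lim\leW k*\Lim$.

Finally, let $\pa{\fo f}\eqW k$. Then $f\times k\leW\pa f$, so commutation implies $\fo(f\times k)\leW k$. By \eqref{eq:hide} this implies that $f$ is developable, which in turn implies commutation.
\end{proof}

For example, a problem with $\fo f\eqW\Ch_\N$ commutes if and only if $\fo(f\times\Lim)\leW\Ch_\N$. The proof also shows that a problem with $\Ch_2\leW\fo f\leW\WKL$ always commutes.

Some restriction on $\pa{\fo f}$ is necessary in Theorem~\ref{thm:levels}. Recall that in the Sierpi\'nski space $\Sier=\{\bot,\top\}$, the sequence $0^\N$ names $\bot$ and every other sequence names $\top$. Let $\mathsf{WF}_\Sier$ map a tree to $\top$ if it is well-founded, and to $\bot$ otherwise.

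\begin{proposition}\label{prop:wf}
The problem $F=\pa{\mathsf{WF}_\Sier}$ commutes but is not developable.
\end{proposition}
\begin{proof}
It commutes because $\pa F\eqW F$. A string $\rho$ is in $\Ext(F((T_i)_i))$ exactly when $T_i$ is well-founded for each $i$ such that $\rho_i$ has a non-zero entry. This is a $\Pi^1_1$ condition. By Kreisel's theorem, every computable instance of $\pa{\fo F}$ has a hyperarithmetic solution. On the other hand, from any sample of $F((T_i)_i)$ we can enumerate $\{i:T_i\text{ is well-founded}\}$, and this set is $\Pi^1_1$-complete for a suitable computable sequence of trees.
\end{proof}

\section{The failure of commutation}\label{sec:failure}

The counterexample in \cite{SV} has domain $\N$, so it commutes continuously. We now give counterexamples that persist relative to every oracle, and measure how large the failure can be.

\begin{lemma}\label{lem:sier}
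If $f$ has codomain $\Sier$, then $\fo f\leW\LPO$.
\end{lemma}
\begin{proof}
Ask whether the given cover contains a prefix of $0^\N$. If so, output it, since it extends to a name of either point. If not, then $\top$ is the only solution, and we output a prefix of $1^\N$ from the cover.
\end{proof}

For instance, let $\mathsf{isInf}_\Sier(p)=\top$ if and only if $p$ has infinitely many non-zero entries. Its parallelization enumerates any given $\boldsymbol\Pi^0_2$ subset of $\N$, and so computes $\Ch_\N'$. As $\Ch_\N'\not\leW\Lim$, this problem does not commute.

For a function $h\colon\subseteq\Baire\to\N$, define $h_\Sier\colon\dom(h)\times\N\to\Sier$ by $h_\Sier(z,n)=\top$ if and only if $h(z)=n$. Clearly $h_\Sier\leW h\leW\pa{h_\Sier}$.

\begin{theorem}\label{thm:realize}
Let $g$ be first-order with $\LPO\leW g$, and let $h\colon\subseteq\Baire\to\N$ be any function. Then $f=g\sqcup h_\Sier$ satisfies
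\[
 \fo f\eqW g\qquad\text{and}\qquad\fo(\pa f)\eqW(g\sqcup h)^{u*}.
\]
In particular, $f$ commutes if and only if $h\leW\pa g$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:sier}, $g\leW\fo f\leW g\sqcup\LPO\eqW g$. Since $f\leW g\sqcup h\leW\pa f$, we have $\pa f\eqW\pa{g\sqcup h}$, and Theorem~\ref{thm:SV} gives the second equivalence. Finally, $\fo(\pa{g\sqcup h})\leW\pa g$ holds if and only if $h\leW\pa g$.
\end{proof}

The problem $\LPO$ is the exact threshold for unbounded failure.

\begin{theorem}\label{thm:threshold}
For every first-order $g$, the following are equivalent:
\begin{enumerate}
\item $\LPO\not\leC g$;
\item there is a problem $k$ such that $\fo f\leW g$ implies $\fo(\pa f)\leW k$ for all $f$;
\item there is a problem $k$ such that $\fo f\leW g$ implies $\fo(f\times f)\leW k$ for all $f$.
\end{enumerate}
\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)$. Let $E$ be the problem of enumerating $g(z)$, given $z\in\dom(g)$, and put $k=\pa E$. Suppose that $\Phi,\Psi$ witness $\fo f\leW g$. Given $x\in\dom(f)$, one call to $k$ lets us enumerate
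\[
 W=\{\Psi(x,s^+,a): s\text{ is a finite sequence of strings and }a\in g(\Phi(x,s^+))\}.
\]
We have $W\subseteq\Ext(f(x))$. Suppose that $W$ misses a cover $U$ of $f(x)$, and let $u$ enumerate $U$. Put $u_q=u$ for $q=0^\N$, and $u_q=u[n]^+$ if the first non-zero entry of $q$ is at position $n$. The map $q\mapsto u_q$ is continuous. For every $a\in g(\Phi(x,u_q))$, we have $\Psi(x,u_q,a)\in U$ if and only if $q=0^\N$. This gives $\LPO\leC g$, a contradiction. Hence $\Sa f\leW k$, and $\fo(\pa f)\leW\pa{\Sa f}\leW k$.

The implication $(2)\Rightarrow(3)$ is trivial. For $(3)\Rightarrow(1)$, suppose that $\LPO\leW g$ relative to $p$, and let $k$ be any problem. Each pair of computable functionals reduces at most one function $h\colon\{p\}\times\N\to2$ to $k$. So some such $h$ is not reducible to $k$. Every instance of $h_\Sier$ contains $p$, so Lemma~\ref{lem:sier} gives $\fo h_\Sier\leW g$. However, $h\leW\fo(h_\Sier\times h_\Sier)$.
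\end{proof}

\section{Hypotheses on the solution sets}\label{sec:values}

Being first-order, finitely valued, or compact-valued restricts only the solution sets of a problem. We now characterize the restrictions of this kind that imply continuous commutation.

Let $\CC$ be a non-empty family of non-empty subsets of $\Baire$. A problem is \emph{$\CC$-valued} if all its solution sets are in $\CC$. For a sequence $\vec\sigma=(\sigma_n)_n$ of strings, put
\[
 W(\vec\sigma)=\bigcup_n\ \bigcap\{\Ext(B):B\in\CC\text{ and }\sigma_0,\dots,\sigma_n\in\Ext(B)\}.
\]
These are the strings whose extendibility follows from that of finitely many $\sigma_n$.

\begin{definition}
A \emph{weak development} of $\CC$ is a sequence $(U_n)_n$ of covers of $\bigcup\CC$ such that $W(\vec\sigma)$ is a sample of $A$ whenever $A\in\CC$ and $\sigma_n\in U_n\cap\Ext(A)$ for all $n$.
\end{definition}

Two sets are \emph{separated} if neither meets the closure of the other. For example, the sets of names of the numbers $0$ and $1$ are separated.

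\begin{theorem}\label{thm:families}
Suppose that $\CC$ contains two separated sets. The following are equivalent:
\begin{enumerate}
\item $\CC$ has a weak development;
\item relative to some oracle, all $\CC$-valued problems are developable;
\item every $\CC$-valued problem commutes continuously.
\end{enumerate}
\end{theorem}
\begin{proof}
For $(1)\Rightarrow(2)$, let the oracle code the covers $U_n$ and the relation between $(\sigma_0,\dots,\sigma_n)$ and the strings in the intersection above. We query $\fo f$ with each $U_n$ and enumerate $W(\vec\sigma)$. The implication $(2)\Rightarrow(3)$ is Proposition~\ref{prop:dev}(1), relativized.

Assume that (1) fails, and let $A_0,A_1\in\CC$ be separated. For each $\xi<\mathfrak c=2^{\aleph_0}$ we will choose a new point $p_\xi\in\Baire$, a set $C_\xi\in\CC$, and a cover $V_\xi$ of $C_\xi$. We then put
\[
 f(p_\xi,0)=C_\xi,\qquad
 f(p_\xi,j+1)=\begin{cases}A_1&\text{if }j\in V_\xi,\\A_0&\text{otherwise,}\end{cases}
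 \qquad t(p_\xi)=V_\xi\cap\Ext(C_\xi).
\]
Since $A_0$ and $A_1$ are separated, $V_\xi$ can be read continuously from solutions to the instances $(p_\xi,j+1)$. So $t\leC\fo(\pa f)$, and it suffices to ensure that $t\not\leC\pa{\fo f}$.

List all pairs $(\Phi_\xi,\Psi_\xi)_{\xi<\mathfrak c}$ of functionals computable in some oracle. At stage $\xi$, choose $p_\xi$ different from all $p_\eta$ with $\eta<\xi$, and from all points $q$ such that some $(q,j)$ is queried by $\Phi_\eta(p_\eta)$ with $\eta<\xi$. This excludes fewer than $\mathfrak c$ points.

Suppose that, for some choice of $(C_\xi,V_\xi)$, the output $\Phi_\xi(p_\xi)$ is not an instance of $\pa{\fo f}$ for the part of $f$ defined through stage $\xi$. Then we make that choice. By the way later points are chosen, it never becomes an instance.

Otherwise all queries are valid for every choice. Each query about $(p_\xi,j+1)$ then covers both $A_0$ and $A_1$, because the string $j$ can be included in or omitted from $V_\xi$. Fix a correct answer to it for each of the two cases. Also fix correct answers to the queries about earlier points $p_\eta$. The queries about $(p_\xi,0)$ are covers of $\bigcup\CC$. List them as $(U_n)_n$, padding if necessary with the cover that consists of the empty string.

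This sequence is not a weak development. So there are $A\in\CC$, strings $\sigma_n\in U_n\cap\Ext(A)$, and a cover $V$ of $A$ disjoint from $W(\vec\sigma)$. Run $\Psi_\xi$ on $p_\xi$ with the answers $\sigma_n$ and with the fixed answers that correspond to $V_\xi=V$. If it does not output an element of $V$, put $(C_\xi,V_\xi)=(A,V)$.

If it outputs $\rho\in V$, choose $n$ such that the computation depends only on $\sigma_0,\dots,\sigma_n$ and on $V\cap\{0,\dots,n\}$. As $\rho\notin W(\vec\sigma)$, there is $B\in\CC$ with $\sigma_0,\dots,\sigma_n\in\Ext(B)$ and $\rho\notin\Ext(B)$. Put $C_\xi=B$ and $V_\xi=V\cup\{j:j>n\}$, which is a cover of $B$. The answers used by the computation are correct for this choice, and they extend to correct answers to all the queries. The output is $\rho\notin t(p_\xi)$. In every case $(\Phi_\xi,\Psi_\xi)$ is defeated.
\end{proof}

\begin{corollary}\label{cor:compact}
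Let $Z\subseteq\Baire$ be non-empty. All problems on $\Baire$ whose solution sets are homeomorphic to $Z$ commute if and only if $Z$ is compact. The same holds for continuous commutation.
\end{corollary}
\begin{proof}
If $Z$ is compact, apply Proposition~\ref{prop:dev}. Otherwise, let $\CC$ consist of all copies of $Z$ in $\Baire$. Every basic open set contains a copy, and every point lies in a copy. Since $Z$ embeds in $2^\N$, there is $A\in\CC$ with a point $y\in\overline A\setminus A$.

Given covers $U_n$ of $\bigcup\CC=\Baire$, choose prefixes $\sigma_n\in U_n$ of $y$. They belong to $\Ext(A)$. There are members of $\CC$ inside every neighborhood of $y$, so $W(\vec\sigma)$ contains only prefixes of $y$. It is therefore not a sample of $A$, and Theorem~\ref{thm:families} applies.
\end{proof}

Now let $Y$ be a non-empty second countable $T_0$ space with base $(B_i)_i$. We use the standard representation, in which the set $N_y$ of names of $y$ consists of the enumerations of $\{i:y\in B_i\}$. Following \cite{AAC}, $Y$ is \emph{weakly developable} if it has open covers $(\mathcal G_n)_n$ such that, whenever $y\in G_n\in\mathcal G_n$ for all $n$, the sets $G_0\cap\dots\cap G_n$ form a base at $y$. Every metrizable space has this property.

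\begin{corollary}\label{cor:codomain}
\leavevmode
\begin{enumerate}
\item All single-valued problems with codomain $Y$ commute continuously if and only if $Y$ is weakly developable.
\item All problems with codomain $Y$ commute continuously if and only if $Y$ is discrete.
\end{enumerate}
\end{corollary}
\begin{proof}
Suppose that $Y$ is not $T_1$. Then there are $y\ne y'$ such that every neighborhood of $y$ contains $y'$. A choice of sets $G_n\ni y$ cannot give a base at $y'$, so $Y$ is neither weakly developable nor discrete. The subspace $\{y,y'\}$ is a copy of $\Sier$. If $h$ is a non-Borel function, then $h\not\leC\Lim$, so $h_\Sier$ does not commute continuously by Lemma~\ref{lem:sier}. This settles both claims in this case. The one-point space is trivial. So we may assume that $Y$ is $T_1$ and has at least two points. Distinct points then have separated sets of names.

Write $B_\sigma=\bigcap_{i\in\ran(\sigma)}B_i$. Note that $\sigma\in\Ext(N_y)$ if and only if $y\in B_\sigma$.

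(1) Let $\CC=\{N_y:y\in Y\}$. Then
\[
 W(\vec\sigma)=\{\rho:(\exists n)(B_{\sigma_0}\cap\dots\cap B_{\sigma_n}\subseteq B_\rho)\}.
\]
If $y$ lies in all the $B_{\sigma_n}$, this is a sample of $N_y$ exactly when the finite intersections form a base at $y$. Hence a weak development $(U_n)_n$ of $\CC$ gives suitable open covers $\{B_\sigma:\sigma\in U_n\}$. Conversely, suitable open covers $(\mathcal G_n)_n$ give the weak development $U_n=\{\sigma:(\exists G\in\mathcal G_n)(B_\sigma\subseteq G)\}$. Apply Theorem~\ref{thm:families}.

(2) If $Y$ is discrete, each problem with codomain $Y$ is continuously equivalent to a first-order one. Otherwise, let $y$ be a non-isolated point, and let $\CC$ consist of the sets $\bigcup_{z\in D}N_z$ for non-empty $D\subseteq Y$. Let $A\in\CC$ correspond to $Y\setminus\{y\}$. Given covers $U_n$, choose $\sigma_n\in U_n$ with $y\in B_{\sigma_n}$. Then $\sigma_n\in\Ext(A)$, but $W(\vec\sigma)\subseteq\Ext(N_y)$. As $Y$ is $T_1$, every element of $A$ has a prefix outside $\Ext(N_y)$. So $\CC$ has no weak development.
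\end{proof}

\section{Parallelization and diamond}\label{sec:diamond}

Sold\`a and Valenti also proved that $f^{u*}\eqW f^\diamond$ for every first-order $f$ that is equivalent to its completion $\overline f$ \cite[Sec.~6]{SV}. We weaken this hypothesis to one that is optimal in the sense of Theorem~\ref{thm:main}.

For $q\in\Baire$, let $q-1$ be the finite or infinite sequence obtained by deleting the zeros of $q$ and subtracting $1$ from the other entries. For first-order $f$, the reduction $\overline f\leW h$ means that there are computable $\Phi,\Psi$ with two properties (see \cite{BG}). First, $\Phi(q)\in\dom(h)$ for \emph{every} $q$. Second, if $q-1\in\dom(f)$ and $w\in h(\Phi(q))$, then $\Psi(q,w)$ halts with a value in $f(q-1)$. We write $\chi_A$ for the characteristic function of $A\subseteq\N$.

\begin{theorem}\label{thm:diamond}
For every pointed first-order $f$, the following are equivalent:
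\begin{enumerate}
\item $\overline f\leW\pa f$;
\item $(f\sqcup\chi_A)^{u*}\eqW(f\sqcup\chi_A)^\diamond$ for every $A\subseteq\N$;
\item $(f\sqcup\chi_A)^{u*}\eqW(f\sqcup\chi_A)^\diamond$ for a non-meager set of $A\subseteq\N$.
\end{enumerate}
In particular, $\overline f\leW\pa f$ implies $f^{u*}\eqW f^\diamond$.
\end{theorem}
\begin{proof}
Write $k=f\sqcup\chi_A$. If (1) holds, then $\overline k\leW\overline f\times\pa{\chi_A}\leW\pa k$. As in \cite{SV}, we now guess the answers of the oracle. Given an instance of $k^\diamond$ and a finite list $s$ of numbers, run the oracle computation with $s$ as its first answers. Produce $q_s$ such that $q_s-1$ is whatever the computation writes as its next query. Submit all the $q_s$ to $\overline k$ in parallel.

If $s$ is a correct list of answers and the computation makes a further call, then the answer for $q_s$ extends $s$ correctly. Starting from the empty list, we thus reconstruct a complete correct run. Hence $k^\diamond\leW\pa k$, and Theorem~\ref{thm:SV} gives (2). The case $A=\emptyset$ gives the last assertion, and $(2)\Rightarrow(3)$ is trivial.

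Suppose that (1) fails. Let $t_A$ take pairs $(n,q)$ such that $n\notin A$ or $q-1\in\dom(f)$. Its solutions are all numbers if $n\notin A$, and the elements of $f(q-1)$ if $n\in A$. Clearly $t_A\leW k^\diamond$. If $k^\diamond\leW k^{u*}$ then, since $f$ is pointed, $t_A\leW\pa f\times\pa{\chi_A}$. So there are computable $\Phi,\Psi$ such that, for every instance $(n,q)$, we have $\Phi(n,q)\in\dom(\pa f)$ and $\Psi(n,q,w,A)\in t_A(n,q)$ for all $w\in\pa f(\Phi(n,q))$. We show that a fixed pair $(\Phi,\Psi)$ works only for a nowhere dense set of $A$.

Let $\alpha$ be a binary string and $n=|\alpha|$. If $\Phi(n,q)\notin\dom(\pa f)$ for some $q$, then the pair fails for every $A\sqsupset\alpha0$. Otherwise, consider the following attempt to reduce $\overline f$ to $\pa f$. Given $q$, obtain $w\in\pa f(\Phi(n,q))$, search for a binary string $\beta\sqsupseteq\alpha1$ such that $\Psi(n,q,w,\beta)$ halts, and output its value. This fails for some $q$ and $w$ with $q-1\in\dom(f)$. If the search does not terminate, then the pair fails for every $A\sqsupset\alpha1$. If it finds a $\beta$ that gives a wrong value, then the pair fails for every $A\sqsupset\beta$.
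\end{proof}

For example, $\Ch_\N$ is not complete, but it satisfies (1) because $\overline{\Ch_\N}\leW\Lim$ \cite{BG}. We can now answer Pauly's question. Let $\boldsymbol\Pi^1_1\text{-}\Ch_2$ be the problem of choosing an element of a non-empty $\boldsymbol\Pi^1_1$ subset of $\{0,1\}$.

\begin{corollary}\label{cor:pauly}
For comeager many $A\subseteq\N$, the first-order problem $f=\boldsymbol\Pi^1_1\text{-}\Ch_2\sqcup\chi_A$ satisfies
\[
 f\ltW f^*\ltW f^{u*}\ltW f^\diamond.
\]
\end{corollary}
\begin{proof}
The reductions hold by \cite{SV}, so we only prove strictness. Put $g=\boldsymbol\Pi^1_1\text{-}\Ch_2$, and suppose that $\overline g\leW\pa g$. Let $P_0,P_1$ be disjoint $\Pi^1_1$ sets that no hyperarithmetic set separates. Apply the reduction to the sets $\{i<2:n\in P_i\}$, for all $n$ in parallel. This gives a computable instance of $\pa g$, which has a hyperarithmetic solution $w$ by Kreisel's theorem. The set of $n$ for which the backward functional outputs $0$ is c.e.\ in $w$ and separates $P_0$ from $P_1$, a contradiction. By Theorem~\ref{thm:diamond}, $f^{u*}\ltW f^\diamond$ for comeager many $A$.

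For the other two separations, we show that each candidate reduction fails on some extension of any given binary string $\alpha$. Let $n=|\alpha|$. We may assume that the forward functional makes valid queries on input $n$, since validity does not depend on $A$. Fix correct answers to its queries to $g$.

The map $n\mapsto(\chi_A(n),\chi_A(n+1))$ reduces to $f^*$. A reduction to $f$ queries at most one bit of $A$. Once that bit is fixed, the output is determined, and one of the bits $n$, $n+1$ can still be set so that the reduction fails.

For infinite $A$, the map $n\mapsto\min\{m\in A:m\ge n\}$ reduces to $\fo(\pa f)\eqW f^{u*}$. A reduction to $f^*$ queries finitely many bits of $A$. Extend $\alpha$ by zeros past all these bits, which determines the output. If there is an output, extend by zeros past it as well. The reduction then fails.
\end{proof}

\section{Conclusions}

We have extended the identity $\fo(\pa f)\eqW(\fo f)^{u*}$ from the first-order problems to the developable ones. Theorem~\ref{thm:main} shows that no larger join-closed class is possible. Theorem~\ref{thm:levels} characterizes the identity for individual problems at the arithmetical levels, and Theorem~\ref{thm:families} characterizes the hypotheses on solution sets that guarantee it continuously.

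Outside those levels, we have characterized commutation that is stable under first-order joins, and not commutation of a single problem. Proposition~\ref{prop:wf} shows that the two notions differ. By Theorem~\ref{thm:realize}, any general criterion for the latter would have to account for all reductions $h\leW\pa g$, with $h$ an arbitrary $\N$-valued function and $g$ an arbitrary first-order problem above $\LPO$. A more specific question is how far Theorem~\ref{thm:levels} extends.

\begin{open}
For which parallelizations $k$ of first-order problems does $\fo(f\times k)\leW k$ imply $\Sa f\leW k$ for all $f$?
\end{open}

Every parallelizable problem commutes, but it need not be developable. We do not know what happens in the following case.

\begin{open}
Is closed choice on the Baire space developable?
\end{open}

\end{document}
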